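# A short proof of the Baird–Wong formula for character varieties of real curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird and Wong computed the E-polynomials of the $GL_n$ character varieties of a real curve with real points. Most of their proof goes into decomposing the permutation character of $GL_n(\mathbb F_q)$ on nondegenerate symmetric forms. We show directly that this character is the parabolic product of the sum of all irreducible characters and a translate of the Gelfand–Graev character. Its decomposition is then Pieri's rule, and the formula follows by taking the logarithm of an Euler product.

## 1. Introduction

### The theorem

Let $\Sigma$ be a compact Riemann surface of genus $g\ge 0$, with an anti-holomorphic involution $\tau$ whose fixed set consists of $r\ge1$ circles. Remove two points interchanged by $\tau$ to get $\Sigma''$. The fundamental group $\Pi$ of the homotopy quotient of $\Sigma''$ by $\tau$ is an extension of $\mathbb Z/2$ by $\pi_1(\Sigma'')$.

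Let $\mathbb Z/2$ act on $GL_n$ by the inverse transpose $A\mapsto A^{-\mathsf t}$, and fix a primitive $2n$-th root of unity $\xi$. Let $\mathcal R_n$ be the variety of homomorphisms $\Pi\to GL_n\rtimes\mathbb Z/2$ over $\mathbb Z/2$ that send the positive loops around both punctures to $\xi I$. Put $\mathcal M_n^\tau=\mathcal R_n(\mathbb C)/\!/GL_n(\mathbb C)$.

For a partition $\lambda$, write $\lambda'$ for its conjugate, $m_i(\lambda)$ for the number of parts equal to $i$, and $n(\lambda)=\sum(i-1)\lambda_i$. For $\epsilon=\pm1$ set

$$
\mathcal H_\lambda(q)=q^{-n(\lambda)-|\lambda|/2}\prod_{\square\in\lambda}\bigl(1-q^{\operatorname{hook}(\square)}\bigr),\qquad
a^\epsilon_\lambda=\prod_{i\ge1}\bigl(1+\epsilon+\dots+\epsilon^{m_i(\lambda)}\bigr),
$$

$$
Z_\epsilon(q,T)=\sum_\lambda (a_\lambda^\epsilon)^r\,\mathcal H_\lambda(q)^{g-1}\,T^{|\lambda|}.
$$

Thus $a^+_\lambda=\prod(m_i(\lambda)+1)$, while $a_\lambda^-$ is $1$ if all parts of $\lambda'$ are even and $0$ otherwise. Let $\psi_d$ be the substitution $q^{1/2}\mapsto q^{d/2}$, $T\mapsto T^d$. The plethystic logarithm is $\operatorname{Log}=\sum_{d\ge1}\frac{\mu(d)}d\psi_d\log$.

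**Theorem A** (Baird–Wong [BW, Theorem 1.1]). *The E-polynomial of $\mathcal M_n^\tau$ is a polynomial in $q=xy$, and*

$$
\frac2{q-1}\sum_{n\ge1}\frac{E(\mathcal M_n^\tau;q)}{(-q^{1/2})^{n^2(g-1)}}\,T^n
=\operatorname{Log}\prod_{k\ge0}\left(\frac{Z_+(q^{2^k},T^{2^k})}{Z_-(q^{2^k},T^{2^k})}\right)^{1/2^k}. \tag{1}
$$

*A misprint.* The formula displayed in [BW] has $\mathcal H_{\lambda'}$ in place of $\mathcal H_\lambda$. This mixes the two conventions in which $(n)$ or $(1^n)$ labels the trivial character. With the definitions above, the prime must be dropped. For $n=2$, formula (1) gives

$$
\tfrac12(q-1)^g\Bigl(2^r(q^3-q)^{g-1}+(3^r-1)(q^2-1)^{g-1}-2^{2r-1}(q^2-q)^{g-1}\Bigr),
$$

which is exactly the example worked out in [BW]. Keeping the prime would interchange $2^r$ and $3^r-1$.

### Previous work

As in Hausel and Rodriguez-Villegas [HRV], one counts points over finite fields. The count involves two class functions on $G_n=GL_n(\mathbb F_q)$:

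$$
F(A)=\#\{S\in G_n: S=S^{\mathsf t},\ ASA^{\mathsf t}=S\},\qquad
N(A)=\#\{B\in G_n: B=AB^{\mathsf t}\}.
$$

Gow [Go] proved that $N$ is the sum of all irreducible characters. For curves without real points, treated by Letellier and Rodriguez-Villegas [LRV], only $N$ occurs. The difficulty in Theorem A is to decompose $F$. I know of two earlier ways to do this.

- Baird and Wong compute $F$ on every conjugacy class using Milnor's classification of isometries. They then estimate sums of character values through Green and Hall polynomials, and extract the multiplicities as $q\to\infty$. A Möbius inversion on a poset of set partitions then gives (1).
- Henderson [He] had already found the multiplicities for each orthogonal group and every odd $q$. He uses Lusztig's formula [Lus] for the invariants of a symmetric subgroup in a Deligne–Lusztig representation, followed by identities for characters of symmetric groups. His result can replace the corresponding part of [BW].

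### What is new

Theorem A and the multiplicities are known. The contribution here is the proof, which uses no result of [BW], [He] or [Lus].

The main step, Theorem B, derives $F$ directly from $N$. The two functions agree on matrices without the eigenvalue $-1$, and the symmetry $F(-A)=F(A)$ deals with that eigenvalue. We need no classification of isometries, no values of Green polynomials and no estimates. The final summation needs only the ordinary Möbius function.

The representation theory we use consists of the theorems of Green and Gow, both of which [BW] also quotes. The appendix recalls the short proof of Gow's theorem, so the character theory rests on Green's theorem alone.

## 2. The theorems of Green and Gow

Let $q$ be an odd prime power. Let $\mathcal C_n$ be the space of complex class functions on $G_n$, with $\mathcal C_0=\mathbb C$. Then $\mathcal C=\prod_{n\ge0}\mathcal C_n$ is a commutative ring under parabolic induction [M, IV.3]:

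$$
(f\circ f')(A)=\sum_{W\subseteq\mathbb F_q^n,\ AW=W} f(A|_W)\,f'(A|_{\mathbb F_q^n/W})\qquad(A\in G_n).
$$

Products and logarithms in $\mathcal C$ refer to $\circ$, and infinite ones converge degree by degree. We regard $F$ and $N$ as elements of $\mathcal C$ with constant term $1$.

Let $L_m$ be the character group of $\mathbb F_{q^m}^\times$. Let $\Theta_d$ be the set of orbits of size $d$ of $\gamma\mapsto\gamma^q$ on $L_d$. Put $\Theta=\bigsqcup_d\Theta_d$, and write $d_\theta=d$ for $\theta\in\Theta_d$.

Every $\gamma\in L_m$ is uniquely of the form $\gamma_0\circ\operatorname{Norm}$ with $\gamma_0\in\theta\in\Theta_d$ and $d\mid m$. We say that $\gamma$ *lies over* $\theta$. For $d\mid m$, exactly $d$ elements of $L_m$ lie over each $\theta\in\Theta_d$. For $z\in\mathbb F_q^\times$, the value $\theta(z):=\gamma_0(z)$ does not depend on $\gamma_0\in\theta$.

We write $p_k$, $h_k$ and $s_\lambda$ for the power sum, complete and Schur symmetric functions.

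**Green's theorem** ([Gr], in the form of [M, IV.4–6]). *There are functions $u_{m,x}\in\mathcal C_m$, for $x\in\mathbb F_{q^m}^\times$, with the following properties. The function $u_{m,x}$ depends only on $m$ and the Galois orbit of $x$, and is supported on matrices all of whose eigenvalues lie in that orbit. For $\theta\in\Theta$, define a ring homomorphism $f\mapsto f[\theta]$ from symmetric functions to $\mathcal C$ by*

$$
p_k[\theta]=(-1)^{m-1}\sum_{x\in\mathbb F_{q^m}^\times}\gamma(x)\,u_{m,x},\qquad m=kd_\theta,\quad \gamma\in L_m\text{ lying over }\theta. \tag{2}
$$

*Then the irreducible characters of $G_n$ are, without repetition, the products*

$$
\chi_\Lambda=\prod_\theta s_{\Lambda(\theta)'}[\theta],
$$

*where $\Lambda$ runs over the partition-valued functions on $\Theta$ with $\sum d_\theta|\Lambda(\theta)|=n$. They satisfy*

$$
\chi_\Lambda(zA)=\chi_\Lambda(A)\prod_\theta\theta(z)^{|\Lambda(\theta)|}\qquad(z\in\mathbb F_q^\times), \tag{3}
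$$

$$
\frac{|G_n|}{\chi_\Lambda(I)}=q^{n^2/2}\prod_\theta(-1)^{|\Lambda(\theta)|}\,\mathcal H_{\Lambda(\theta)}(q^{d_\theta}). \tag{4}
$$

Here $u_{m,x}$ is Macdonald's $\tilde p_m(x)$, and (4) is the degree formula [M, IV (6.7)]. We have transposed his labels, so that $(n)$ on the trivial orbit gives the trivial character.

**Gow's theorem** [Go]. *On each $G_n$, the function $N$ is the sum of the irreducible characters. Equivalently,*

$$
N=\prod_\theta\sum_\lambda s_\lambda[\theta]. \tag{5}
$$

## 3. The factorisation of $F$

Define a ring automorphism $\sigma$ of $\mathcal C$ and an element $\Gamma\in\mathcal C$ by

$$
(\sigma f)(A)=f(-A),\qquad \Gamma=\prod_\theta\sum_{k\ge0}h_k[\theta].
$$

By (3), if $f$ is a homogeneous symmetric function of degree $k$, then

$$
\sigma(f[\theta])=\theta(-1)^kf[\theta]. \tag{6}
$$

**Theorem B.** *For every odd $q$, we have $F=N\circ\sigma\Gamma$. Consequently*

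$$
\langle F,\chi_\Lambda\rangle=\prod_\theta a^{\theta(-1)}_{\Lambda(\theta)}. \tag{7}
$$

We need two lemmas. The first is familiar, since $\Gamma$ is the Gelfand–Graev character, but it also follows at once from (2).

**Lemma 1.** *$\Gamma$ is supported on unipotent matrices.*

*Proof.* By $\log\sum h_k=\sum p_k/k$, formula (2), and orthogonality of characters,

$$
\log\Gamma=\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{\gamma\in L_m}\sum_x\gamma(x)\,u_{m,x}
=\sum_{m\ge1}(-1)^{m-1}\,\frac{q^m-1}{m}\,u_{m,1}.
$$

The right side is supported on unipotent matrices, and the functions so supported form a subring. ∎

The second lemma uses the classical symmetrisation of a bilinear form, as in Wall [W]. The resemblance between $N$ and class counts in orthogonal groups was studied by Fulman and Guralnick [FG].

**Lemma 2.** *Let $A=\operatorname{diag}(A_0,A_1)\in G_n$, with $A_0+I$ nilpotent and $A_1+I$ invertible. Then*

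$$
N(A)=N(A_0)\,N(A_1),\qquad F(A)=N(-A_0)\,N(A_1).
$$

*Proof.* If $B=AB^{\mathsf t}$, then $B^{\mathsf t}=BA^{\mathsf t}$, so $B=ABA^{\mathsf t}$. Hence every matrix $B$ counted by $N(A)$ or by $F(A)$ satisfies

$$
(A+I)B=B(A^{-\mathsf t}+I).
$$

Each off-diagonal block of $B$ therefore intertwines a nilpotent matrix with an invertible one, and is zero. This gives $N(A)=N(A_0)N(A_1)$ and $F(A)=F(A_0)F(A_1)$.

Next we show that $F(C)=N(C)$ whenever $C+I$ is invertible. The map

$$
B\longmapsto S=B+B^{\mathsf t}=(C+I)B^{\mathsf t}
$$

injects the set counted by $N(C)$ into the set counted by $F(C)$. Conversely, given $S$ in the latter set, define $B$ by $B^{\mathsf t}=(C+I)^{-1}S$. Since $SC^{\mathsf t}=C^{-1}S$,

$$
B=S(C^{\mathsf t}+I)^{-1}=(C^{-1}+I)^{-1}S=CB^{\mathsf t}.
$$

So the map is a bijection.

This applies to $C=A_1$ and, as $q$ is odd, to the unipotent matrix $C=-A_0$. Finally, $F(A_0)=F(-A_0)$ by the definition of $F$. ∎

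*Proof of Theorem B.* For $f\in\mathcal C$, let $\pi f$ agree with $f$ where $A+I$ is nilpotent and vanish elsewhere. Define $\pi'f$ in the same way with "invertible" in place of "nilpotent". Both operators keep the constant term, and $\pi$ is a ring homomorphism.

Every matrix $A$ is conjugate to some $\operatorname{diag}(A_0,A_1)$ as in Lemma 2. We have $(\pi f\circ\pi'f')(A)=f(A_0)f'(A_1)$, because the only subspace $W$ that can contribute is the generalised $(-1)$-eigenspace. So Lemma 2 says that

$$
N=\pi N\circ\pi'N,\qquad F=\pi\sigma N\circ\pi'N. \tag{8}
$$

Schur's identity [M, I.5, Ex. 4] reads

$$
\sum_\lambda s_\lambda=\Bigl(\sum_k h_k\Bigr)\prod_{i<j}(1-x_ix_j)^{-1},
$$

and its last factor has terms of even degree only. By (5) and (6), it follows that $N=\Gamma\circ K$ for some $K$ with $\sigma K=K$. (This is the factorisation behind Klyachko's model [K], although we do not need to identify $K$.)

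Lemma 1 gives $\pi\Gamma=1$ and $\pi\sigma\Gamma=\sigma\Gamma$. Hence $\pi N=\pi K$, and

$$
\pi\sigma N=\sigma\Gamma\circ\pi K=\sigma\Gamma\circ\pi N.
$$

Substituting this in (8) gives $F=\sigma\Gamma\circ N$.

By (5) and (6), we have shown that

$$
F=\prod_\theta\Bigl(\sum_\nu s_\nu\cdot\sum_k\theta(-1)^kh_k\Bigr)[\theta].
$$

By Pieri's rule [M, I (5.16)], the coefficient of $s_{\lambda'}$ in $\sum_\nu s_\nu\cdot\sum_k\epsilon^kh_k$ is the sum of $\epsilon^{|\lambda|-|\nu|}$ over all $\nu$ with $\lambda'_i\ge\nu_i\ge\lambda'_{i+1}$ for every $i$. Since $\lambda_i'-\lambda'_{i+1}=m_i(\lambda)$, this sum is $a_\lambda^\epsilon$. This proves (7). ∎

## 4. Proof of Theorem A

Put $\mathcal L=\sum_{d\text{ odd}}\frac{\mu(d)}d\psi_d\log$. The sum $\sum_{k:\,2^k\mid d}\mu(d/2^k)$ equals $\mu(d)$ for odd $d$ and $0$ for even $d$. So the right side of (1) is $\mathcal L(Z_+/Z_-)$, and we must show that $E(\mathcal M_n^\tau;q)$ equals

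$$
E_n(q):=\frac{q-1}2\,(-q^{1/2})^{n^2(g-1)}\,[T^n]\,\mathcal L(Z_+/Z_-).
$$

This is a rational function of $q$, since $\mathcal H_\lambda\in q^{|\lambda|/2}\mathbb Q(q)$ and $n^2\equiv n \pmod 2$. Steps 1 and 3 below are the standard reductions, as in [HRV, BW].

### Step 1. The point count as a character sum

The surface $\Sigma/\tau$ has $r$ boundary circles and Euler characteristic $1-g$. So it has either $\ell$ cross-caps or $\ell/2$ handles, where $\ell=g+1-r$. In standard generators, with boundary loops $a_i$, the loop around the puncture of $\Sigma''/\tau$ is

$$
\prod_{i=1}^r a_i\prod_{j=1}^{\ell}x_j^2\qquad\text{or}\qquad\prod_{i=1}^r a_i\prod_{j=1}^{\ell/2}[x_{2j-1},x_{2j}].
$$

The homotopy quotient is obtained by attaching $S^1\times B(\mathbb Z/2)$ along each boundary circle. By van Kampen's theorem, $\Pi$ is generated by the $a_i$, the $x_j$ and further elements $b_i$, subject only to $b_i^2=[a_i,b_i]=1$ (compare [Hu]). The generators that map nontrivially to $\mathbb Z/2$ are the $b_i$ and, in the cross-cap case, the $x_j$.

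The conditions at the two punctures of $\Sigma''$ are equivalent, because $\tau$ reverses orientation and the inverse transpose inverts scalars. Thus $\mathcal R_n$ consists of the tuples of invertible matrices $(A_i,S_i,X_j)$ with $S_i=S_i^{\mathsf t}$, $A_iS_iA_i^{\mathsf t}=S_i$, and

$$
\prod A_i\prod X_jX_j^{-\mathsf t}=\xi I\qquad\text{or}\qquad\prod A_i\prod[X_{2j-1},X_{2j}]=\xi I.
$$

Consider these equations over a field $\mathbb F_q$ in which $\xi$ has order $2n$. In particular $q$ is odd. Let $*$ denote convolution on $G_n$. For irreducible characters, $\chi*\chi'=\delta_{\chi\chi'}\frac{|G_n|}{\chi(I)}\chi$.

By Frobenius's formula, the function counting the ways to write an element as a commutator is $\sum_\chi\frac{|G_n|}{\chi(I)}\chi$. By Gow's theorem this is $N*N$. So in both cases $|\mathcal R_n(\mathbb F_q)|=(F^{*r}*N^{*\ell})(\xi I)$, that is,

$$
\frac{|\mathcal R_n(\mathbb F_q)|}{|G_n|}=\sum_\chi\langle F,\chi\rangle^r\left(\frac{|G_n|}{\chi(I)}\right)^{g-1}\frac{\chi(\xi I)}{\chi(I)}. \tag{9}
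$$

### Step 2. Evaluating the sum

By (3), (4) and (7), each term of (9) is a product over $\Theta$. Since $(-1)^{n^2}=\prod_\theta(-1)^{d_\theta|\Lambda(\theta)|}$, the sum equals $(-q^{1/2})^{n^2(g-1)}[T^n]P$, where

$$
P=\prod_{d\ge1}\prod_{\theta\in\Theta_d}Z_{\theta(-1)}\bigl(q^d,\ \eta_d\,\theta(\xi)\,T^d\bigr),\qquad \eta_d=(-1)^{(d-1)(g-1)}.
$$

Euler products of this kind are used for untwisted counts in [HRV, LRV]. Here the twist by $\xi$ makes $\log P$ vanish below degree $n$, as we now check.

Write $\log Z_\epsilon=\sum_{k\ge1}\bigl(\alpha_k(q)+\epsilon\beta_k(q)\bigr)T^k$, so that $\log(Z_+/Z_-)=2\sum\beta_k(q)T^k$. For $z\in\mathbb F_q^\times$ put $c_d(z)=\sum_{\theta\in\Theta_d}\theta(z)$. Then

$$
\log P=\sum_{d,k\ge1}\eta_d^k\Bigl(\alpha_k(q^d)\,c_d(\xi^k)+\beta_k(q^d)\,c_d(-\xi^k)\Bigr)T^{dk}.
$$

For $e\mid d$, the elements of $L_d$ whose orbit size divides $d/e$ are the characters $\gamma\circ\operatorname{Norm}$ with $\gamma\in L_{d/e}$. This norm sends $z$ to $z^e$. Möbius inversion therefore gives

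$$
c_d(z)=\frac1d\sum_{e\mid d}\mu(e)\sum_{\gamma\in L_{d/e}}\gamma(z^e)=\frac1d\sum_{e\mid d,\ z^e=1}\mu(e)\,(q^{d/e}-1).
$$

Suppose that $dk\le n$ and $e\mid d$. Then $0<ke\le n$, so $\xi^{ke}\ne1$. Also $(-\xi^k)^e=1$ holds exactly when $e$ is odd and $ke=n$, which forces $e=d$. Hence

$$
\log P=(q-1)\sum_{d\mid n,\ d\text{ odd}}\frac{\mu(d)}d\,\beta_{n/d}(q^d)\;T^n+O(T^{n+1}).
$$

It follows that $[T^n]P=[T^n]\log P=\frac{q-1}2[T^n]\mathcal L(Z_+/Z_-)$. Therefore

$$
|\mathcal R_n(\mathbb F_q)|=|G_n|\,E_n(q). \tag{10}
$$

### Step 3. From the count to the E-polynomial

Take a point of $\mathcal R_n(\mathbb C)$. In the image of $\pi_1(\Sigma'')$, the scalar $\xi^2I$ is a product of commutators. Taking determinants on an invariant subspace of dimension $k$ gives $\xi^{2k}=1$, so $k$ is $0$ or $n$. By Schur's lemma, the stabiliser of the point consists of scalars. These must commute with the image of $b_1$, so the stabiliser is $\{\pm I\}$.

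Thus the connected reductive group $H=GL_n/\{\pm I\}$ acts on the affine variety $\mathcal R_n$ with trivial stabilisers. By Luna's slice theorem [Lun], $\mathcal R_n\to\mathcal M_n^\tau$ is a principal $H$-bundle in the étale topology. Spread this bundle out over a finitely generated ring $R\subset\mathbb C$ containing $\xi$ and $1/(2n)$.

Under any homomorphism $R\to\mathbb F_q$, the image of $\xi$ has order $2n$. By Lang's theorem [La], torsors under a connected group over $\mathbb F_q$ are trivial, and isogenous connected groups have equally many rational points. So the fibre over each point of $\mathcal M_n^\tau(\mathbb F_q)$ has $|H(\mathbb F_q)|=|G_n|$ rational points. Now (10) gives

$$
|\mathcal M_n^\tau(\mathbb F_q)|=E_n(q).
$$

The rational function $E_n\in\mathbb Q(q)$ thus takes integer values at infinitely many integers, so it is a polynomial.

Katz's theorem [HRV, Appendix] states that if a model of a complex variety over such a ring $R$ has $Q(q)$ points for every homomorphism $R\to\mathbb F_q$, where $Q$ is a fixed polynomial, then the E-polynomial of the variety is $Q(xy)$. Hence $E(\mathcal M_n^\tau;q)=E_n(q)$, and Theorem A is proved. ∎

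## 5. A complement: the components

The same argument gives the refinement in the last section of [BW]. For $w\in\{\pm1\}^r$ with $\prod w_i=-1$, let $\mathcal M^\tau_{n,w}$ be the locus where $\det A_i=w_i$ for all $i$. Put $w_J=\prod_{i\in J}w_i$ and

$$
Y_j=\sum_\lambda(a_\lambda^+)^{r-j}(a_\lambda^-)^j\,\mathcal H_\lambda(q)^{g-1}T^{|\lambda|},
$$

with the convention $0^0=1$. Then

$$
\frac{2^r}{q-1}\sum_{n\ge1}\frac{E(\mathcal M^\tau_{n,w};q)}{(-q^{1/2})^{n^2(g-1)}}\,T^n=\sum_{J\subseteq\{1,\dots,r\}}w_J\,\mathcal L(Y_{|J|}).
$$

To see this, let $\tilde F(A)=\pm F(A)$ according as $\det A=\pm1$, and $\tilde F(A)=0$ otherwise. The function $N$ is supported on determinant $1$, and the degree $m$ part of $\sigma\Gamma$ is supported on determinant $(-1)^m$. So Theorem B shows that (7) holds for $\tilde F$ with $(-1)^{d_\theta}\theta(-1)$ in place of $\theta(-1)$.

In Step 1, replace the $i$-th factor $F$ by $\frac12(F+w_i\tilde F)$ and expand. Step 2 applies to the term indexed by $J$, with $\alpha_k,\beta_k$ now depending on the parity of $d$. It yields $\mathcal L(Y_{|J|}/Y_{r-|J|})$ in place of $\mathcal L(Z_+/Z_-)$. Sum with weights $2^{-r}w_J$, use $w_{J^c}=-w_J$, and apply Step 3.

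## Appendix. Proof of Gow's theorem

This argument is not new; see [Go] and [M, IV.6].

Let $\rho$ be an irreducible unitary representation of $G_n$ with character $\bar\chi$. Then

$$
\langle N,\chi\rangle=\frac1{|G_n|}\sum_B\operatorname{tr}\bigl(\rho(B)\rho(B^{-\mathsf t})\bigr).
$$

This is the trace of the flip of tensor factors composed with the orthogonal projection onto the invariants of $B\mapsto\rho(B)\otimes\rho(B^{-\mathsf t})$. The projection has rank at most one by Schur's lemma, so $|\langle N,\chi\rangle|\le1$. It therefore suffices to prove that $N(I_n)=\sum_\chi\chi(I_n)$.

The number $y_n=N(I_n)$ counts invertible symmetric matrices. Separating the cases where the top left entry is nonzero or zero gives

$$
y_n=(q-1)q^{n-1}y_{n-1}+(q^{n-1}-1)q^{n-1}y_{n-2}.
$$

By induction, $y_n=(q-1)\,q^2\,(q^3-1)\,q^4\cdots$, with $n$ factors.

The map $\delta(f)=\sum_n f(I_n)T^n/\prod_{i=1}^n(q^i-1)$ is a ring homomorphism $\mathcal C\to\mathbb C[[T]]$, by the formula for the number of subspaces of $\mathbb F_q^n$. By (4) and [M, I.3, Ex. 2], $\delta(f[\theta])$ is the value of the symmetric function $f$ at $x_i=(Tq^{-i})^{d_\theta}$, $i\ge1$. In particular, $\delta(p_k[\theta])=T^m/(q^m-1)$ with $m=kd_\theta$.

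Let $X\in\mathcal C$ be the sum of all irreducible characters. Schur's identity says that $\log\sum s_\lambda=\sum_k\frac1k\bigl(p_k+\frac12(p_k^2-p_{2k})\bigr)$. Since $\sum_{d\mid m}d\,|\Theta_d|=q^m-1$, we get

$$
\log\delta(X)=\sum_{m\ge1}\frac1m\Bigl(T^m+\frac{T^{2m}}{q^{2m}-1}\Bigr).
$$

By Euler's identity,

$$
\delta(X)=(1+T)\prod_{j\ge0}\frac1{1-q^{-2j}T^2}=(1+T)\sum_{k\ge0}T^{2k}\prod_{i=1}^k\frac{q^{2i}}{q^{2i}-1}.
$$

Comparing coefficients of $T^n$ gives $X(I_n)=y_n$. ∎
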